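\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[round]{natbib}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\PE}{\mathrm{PE}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\ad}{\hat Y_{\mathrm{ad}}}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\begin{document}

\title{\bf\large Minimax Multi-resolution Prediction With and Without Variance:\\
Harmonic Means, Exact Constants, and Adaptation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The multi-resolution theory of Li and Meng concerns predicting an individual's outcome from infinitely many ordered covariates. It gives the error rate of least squares at the best resolution, for four decay laws of the resolution bias. We determine how well \emph{any} method can predict, under \emph{any} decay law. For the normal linear model with unknown covariate covariance, one explicit integral equals the minimax excess error up to an absolute constant, for every sample size and every intrinsic variance, including zero. The integral is asymptotically exact whenever the bias never vanishes, provided that the variance is positive or the bias decays subexponentially. A single predictor, which knows neither the bias nor the variance, attains this exact constant. It is also always within an absolute constant of the minimax error for nineteen fewer observations. Without variance, the minimax error behaves like the harmonic mean of the resolution biases, and the best single resolution can be worse by a factor of order $\log n$. The proofs rest on an exact reduction of prediction to a location problem with independent errors. For deterministic regression trees, infinite resolution is minimax up to a factor of 48 under every decay law, and its error is of smaller order than Li and Meng conjectured in the cases they left open.
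\end{abstract}

\section{Motivation and Overview}

\subsection{How well can an individual be predicted?}

An individual has more attributes than any training sample can support. \citet{LM}, henceforth LM, order these attributes as $X_1,X_2,\ldots$ and predict the outcome $Y$ from the first $r$ of them, calling $r$ the resolution. The variance left unexplained at resolution $r$ is $\tau^2+A(r)$. Here $\tau^2$ is the intrinsic variance, and the resolution bias $A(r)$ decreases to zero. The world is called stochastic if $\tau>0$ and deterministic if $\tau=0$.

For the normal linear model with $n$ training individuals, equation (3.3) of LM shows that least squares at the best resolution has prediction error $\tau^2+L_n$, where
\begin{equation}\label{eq:ols}
L_n=\min_{0\le r\le n-3}\{\tau^2+A(r)\}\frac{(n+1)(n-2)}{n(n-r-2)}-\tau^2 .
\end{equation}
Their Theorems 2 and 3 give the order of $L_n$ when $A$ has a hard threshold or decays exponentially, polynomially or logarithmically. Their central finding is that, in the deterministic world, the best resolution can be as large as $n-O(1)$. Their Theorems 5 and 6 treat deterministic regression trees, and leave a gap when $A$ decays rapidly.

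These results concern one family of predictors, tuned with knowledge of $A$ and $\tau$. It remains to ask whether another method does better, what happens for an irregular $A$ such as those producing multiple descents, and whether the optimum can be reached without knowing which world we are in.

\subsection{A harmonic mean in place of a minimum}

The answer is simplest when $\tau=0$. Write $L_n^*$ for the minimax error, over all predictors, when the resolution bias is at most $A$. We prove that, for every $A$ and every $n\ge3$,
\begin{equation}\label{eq:harm}
\frac{3}{16}\cdot\frac{n+1}{\sum_{r=0}^{n-1}1/A(r)}\ \le\ L_n^*\ \le\ \frac{8(n-1)}{\sum_{r=0}^{n-3}1/A(r)} .
\end{equation}
Thus every resolution contributes its precision $1/A(r)$, and these contributions add. The minimum in \eqref{eq:ols} can miss most of the total. For very rapid decay the two sides of \eqref{eq:harm} separate, and the integral in Theorem~\ref{th:minimax} closes that gap as well.

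\subsection{What the reader will find}

Section~\ref{sec:frame} sets up the minimax problem, reduces it exactly to a location problem, and previews the resulting constants. Section~\ref{sec:linear} contains the main results: Theorem~\ref{th:minimax} evaluates the minimax error in both worlds, and Theorem~\ref{th:adapt} attains it adaptively. Section~\ref{sec:tree} treats trees and disproves the conjecture in Section~4.3 of LM. Section~\ref{sec:past} reviews earlier work and states what remains open. All proofs are in the Appendices.

\section{A Minimax Multi-Resolution Framework}\label{sec:frame}

\subsection{Populations with a given resolution bias}

We use model (3.1) of LM in its orthogonalized form. Let $X_0=1$, and let $X_1,X_2,\ldots$ be jointly normal, with unknown means and unknown nonsingular finite-dimensional covariance matrices. Let $W_1,W_2,\ldots$ be the independent standard normal variables obtained from them by the Gram--Schmidt process. A population $P$ satisfies
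\begin{equation}\label{eq:model}
Y=\delta_0+\sum_{k\ge1}\delta_kW_k+\eta,\qquad \sum_k\delta_k^2<\infty,
\end{equation}
where $\eta\sim\mathcal N(0,\tau^2)$ is independent of the covariates. Its resolution bias is $A_P(r)=\sum_{k>r}\delta_k^2$, and we put $\sigma_r^2=\tau^2+A_P(r)$.

A \emph{profile} is any nonincreasing sequence $A(0),A(1),\ldots$ of real numbers tending to zero. Let $\cP(A,\tau)$ consist of the populations with intrinsic variance $\tau^2$ and $A_P\le A$. Let $\cP^=(A,\tau)$ consist of those with $A_P=A$. Throughout,
\[
v_r=\tau^2+A(r).
\]
We draw $n+1$ individuals independently from $P$, the last being the target. A predictor $\hat Y$ is any measurable function of $Y_1,\ldots,Y_n$ and of all the covariates of all $n+1$ individuals. Its error is $\PE_P(\hat Y)=\E(Y_{n+1}-\hat Y)^2$, and the minimax excess error is
\[
L_n^*=L_n^*(A,\tau)=\inf_{\hat Y}\sup_{P\in\cP(A,\tau)}\PE_P(\hat Y)-\tau^2 .
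\]
Clearly $L_n^*\le L_n$, and $L_n^*$ is nonincreasing in $n$. We assume $n\ge3$ and set $1/0=\infty$. The letters $c,C$ denote positive absolute constants, which may change from line to line; any dependence is shown by a subscript.

\subsection{An exact reduction to a location problem}

Let $\bm Y,\bm X_k\in\mathbb R^{n+1}$ hold the values for all $n+1$ individuals, \emph{including the target}. Apply the Gram--Schmidt process to $\bm X_0,\ldots,\bm X_n$ to obtain an orthonormal basis $\bm q_0,\ldots,\bm q_n$. For $1\le k\le n$ define
\[
z_k=\bm q_k^\top\bm Y,\qquad \omega_k=\sqrt{(n+1)/n}\;(\bm q_k)_{n+1}.
\]
Then $\omega$ is an observed unit vector in $\mathbb R^n$. With $\bar Y$ the training mean, put
\begin{equation}\label{eq:theta}
\vartheta=\omega^\top z=\sqrt{n/(n+1)}\,(Y_{n+1}-\bar Y),\qquad \tilde z=z-\vartheta\omega .
\end{equation}
The vector $\tilde z$ is also observed, being the value of $z$ when $Y_{n+1}$ is replaced by $\bar Y$. Predicting $Y_{n+1}$ is therefore the same as locating $z$ on the known line $\tilde z+\mathbb R\omega$.

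\begin{theorem}\label{th:reduce}
The following hold under model \eqref{eq:model}.
\begin{itemize}
\item[(i)] \underline{Independence.} The vector $\omega$ is uniform on the sphere, and $\omega,z_1,\ldots,z_n$ are independent. The law of $z_k$ is that of $\delta_k\chi_{n+1-k}+\sigma_kg$, where $g\sim\mathcal N(0,1)$ is independent of the chi variable.
\item[(ii)] \underline{Lower Bound.} For any prior on $(\delta_k)_{k\ge1}$ under which $A_P\le A$ almost surely,
\begin{equation}\label{eq:bayes}
L_n^*+\tau^2\ \ge\ \frac{n+1}{n}\,\E\,\V(\vartheta\mid\omega,\tilde z).
\end{equation}
\item[(iii)] \underline{Exact Minimax Error.} If $\delta_k=\pm\{A(k-1)-A(k)\}^{1/2}$ with independent fair signs, the right side of \eqref{eq:bayes} equals $\inf_{\hat Y}\sup_{P\in\cP^=(A,\tau)}\PE_P(\hat Y)$.
\end{itemize}
\end{theorem}

By (i), the second moments $s_k=\E z_k^2$ satisfy
\begin{equation}\label{eq:tail}
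\sum_{k=r+1}^ns_k=(n-r)\sigma_r^2\le(n-r)v_r,\qquad P\in\cP(A,\tau).
\end{equation}
For weights $w_k\ge0$, minimizing $\sum_kw_k(\tilde z_k+t\omega_k)^2$ over $t$ gives the predictor
\begin{equation}\label{eq:weighted}
\hat Y_w=\bar Y-\sqrt{\frac{n+1}{n}}\,\frac{\sum_kw_k\omega_k\tilde z_k}{\sum_kw_k\omega_k^2},
\qquad\text{with}\qquad
Y_{n+1}-\hat Y_w=\sqrt{\frac{n+1}{n}}\,\frac{\sum_kw_k\omega_kz_k}{\sum_kw_k\omega_k^2}.
\end{equation}
The weights $w_k=1\{k>r\}$ fill in the missing outcome so as to minimize the residual sum of squares at resolution $r$, and so give the least squares prediction. Hence nondecreasing weights average the predictions at all resolutions, in proportions that depend on the target through $\omega$.

\subsection{Minimax learning rates and constants in the two worlds}

Table~\ref{tab:rates} previews the results for representatives of LM's three infinite decay laws. Its constants are
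\[
c_\xi=\xi^{1/(1+\xi)}\frac{\pi/(1+\xi)}{\sin\{\pi/(1+\xi)\}},\qquad
d_\xi=\left\{\int_0^1\frac{t^{1+\xi}}{t+\xi(1-t)}\,dt\right\}^{-1}.
\]
For these laws no method improves on the rates of LM, but the constants can be improved. For instance, if $\tau=0$ and $A(r)=1/(r+1)$, then $L_n\sim4/n$ whereas $L_n^*\sim3/n$.

\begin{table}[ht]
\centering
\caption{The minimax excess error $L_n^*$ in the linear model, for $\xi>0$.}\label{tab:rates}
\smallskip
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|c|c|c|}\hline
 & $A(r)=e^{-\xi r}$ & $A(r)=(r+1)^{-\xi}$ & $A(r)=\log^{-\xi}(r+2)$\\\hline
Stochastic, $\tau>0$ & $\sim\tau^2\log(n)/(\xi n)$ & $\sim c_\xi(\tau^2/n)^{\xi/(1+\xi)}$ & $\sim\log^{-\xi}(n)$\\\hline
Deterministic, $\tau=0$ & $\asymp ne^{-\xi n}$ & $\sim d_\xi n^{-\xi}$ & $\sim\log^{-\xi}(n)$\\\hline
\end{tabular}
\end{table}

\section{Minimax Prediction from Continuous Covariates}\label{sec:linear}

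\subsection{General results for an arbitrary resolution bias}

In view of \eqref{eq:tail}, let $\Gamma$ be the greatest convex minorant of $F(r)=(n-r)v_r$ on $\{0,\ldots,n\}$, and put
\[
\gamma_k=\Gamma(k-1)-\Gamma(k),\qquad w_k^*=1/\gamma_k,\qquad S_n=\sum_{k=1}^n1/\gamma_k .
\]
Define
\begin{equation}\label{eq:Lambda}
\Lambda_n=\frac{(n+1)(n-2)}{n}\int_0^\infty\prod_{k=1}^n\Big(1+\frac{2t}{\gamma_k}\Big)^{-1/2}dt-\tau^2,
\end{equation}
with $\Lambda_n=0$ if $v_{n-1}=0$. Call the pair $(A,\tau)$ \emph{regular} if $A(r)>0$ for all $r$ and $v_{r+1}/v_r\to1$. The second condition is automatic when $\tau>0$.

\begin{theorem}\label{th:minimax}
Let $A$ be any profile and let $\tau\ge0$.
\begin{itemize}
\item[(i)] \underline{Every Sample Size.} For all $n\ge3$, $c\Lambda_n\le L_n^*\le\Lambda_n$. When $v_{n-1}>0$, the predictor $\hat Y_{w^*}$ achieves the upper bound.
\item[(ii)] \underline{Exact Constant.} If $(A,\tau)$ is regular, then $L_n^*\sim\Lambda_n\sim n/S_n-\tau^2$ as $n\to\infty$.
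\item[(iii)] \underline{Deterministic World.} If $\tau=0$, then \eqref{eq:harm} holds, and (i) holds with $c=3/64$. Both lower bounds hold already for the smaller class $\cP^=(A,0)$.
\end{itemize}
\end{theorem}

One formula thus covers both worlds: the leading term is the harmonic mean of the $\gamma_k$, less $\tau^2$. Since the constant in (i) is absolute, that part also covers the passage between the worlds, where $\tau$ or $A$ varies with $n$.

\subsection{The cost of committing to one resolution}

Table~\ref{tab:rates} might suggest that a well-chosen resolution is always rate-optimal. This fails for irregular profiles.

\begin{corollary}\label{cor:select}
Let $\tau=0$. For every profile and every $n\ge5$, $L_n\le C\log(n)\,L^*_{n-2}$. There is a fixed positive profile for which $L_n\ge c\log(n)\,L_n^*$ for infinitely many $n$.
\end{corollary}

The loss occurs when $A(r)$ is proportional to $n-r$ over a long range. The error curve in \eqref{eq:ols} is then nearly flat, while the sums in \eqref{eq:harm} become harmonic series.

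\subsection{One predictor for both worlds}

The weights $w^*$ depend on $A$ and $\tau$. We estimate weights on blocks that are short at both ends of $\{1,\ldots,n\}$, because the stochastic world needs precision near $k=1$ and the deterministic world needs it near $k=n$.

Let $n\ge40$, and let $J$ be the largest integer with $h:=20\sum_{j\le J}j^2\le n/2$. Divide $\{1,\ldots,n\}$ into $2J$ consecutive blocks of sizes
\[
20\cdot1^2,\ \ldots,\ 20(J-1)^2,\ 20J^2+(n-2h),\quad 20J^2,\ \ldots,\ 20\cdot1^2 .
\]
Call the last $J$ blocks the right blocks. For each block $B$, let $\rho_B=|B|^{-1/4}/10$ and
\begin{equation}\label{eq:adapt}
\hat s_B=\frac{\min_t\|\tilde z_B+t\omega_B\|^2}{|B|-1},\qquad
\hat s_*=\sum_{B\text{ right}}\frac{|B|}{h}\hat s_B,\qquad
\hat w_B=\begin{cases}1/\hat s_*,&|\log(\hat s_B/\hat s_*)|\le\rho_B,\\ 1/\hat s_B,&\text{otherwise.}\end{cases}
\end{equation}
Let $\ad$ be the predictor \eqref{eq:weighted} with weight $\hat w_B$ throughout $B$. If some $\hat s_B$ is zero, use only the last such block, with equal weights.

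\begin{theorem}\label{th:adapt}
Write $L_n^{\mathrm{ad}}=\sup_{P\in\cP(A,\tau)}\PE_P(\ad)-\tau^2$.
\begin{itemize}
\item[(i)] \underline{Every Sample Size.} For all profiles $A$, all $\tau\ge0$ and all $n\ge40$, $L_n^{\mathrm{ad}}\le CL^*_{n-19}$.
\item[(ii)] \underline{Exact Constant.} For every regular $(A,\tau)$, $L_n^{\mathrm{ad}}/L_n^*\to1$.
\item[(iii)] \underline{Some Shift Is Necessary.} For each $n$, no predictor has worst-case excess error bounded by a finite multiple of $L_n^*(A,\tau)$ for all $(A,\tau)$.
\end{itemize}
\end{theorem}

In particular, $\ad$ attains all six entries of Table~\ref{tab:rates}. The rate $ne^{-\xi n}$ is therefore available without knowing that the world is deterministic, and at no first-order cost if it is not.

\section{Minimax Prediction from Categorical Covariates}\label{sec:tree}

\subsection{Deterministic regression trees}

In the deterministic tree model of LM, $X_1,X_2,\ldots$ are independent and uniform on $\{1,\ldots,M\}$, with $M\ge2$, and $Y=f(X_1,X_2,\ldots)$ is square integrable. The resolution bias is $A_f(r)=\E\,\V(Y\mid X_1,\ldots,X_r)$. Let $\cK$ be the largest $k$ such that some training individual shares the target's first $k$ covariates, so that
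\[
\pr(\cK<k)=(1-M^{-k})^n .
\]
For $0\le r\le\infty$, LM's predictor $\hat Y_r$ averages the outcomes of the training individuals who share the target's first $\cK\wedge r$ covariates.

For $A_f(r)\asymp e^{-\xi r}$, LM bound the optimal error by $O(n^{-1}\log n)$ if $\xi=\log M$, and by $O(n^{-1})$ if $\xi>\log M$. They conjecture that these orders are exact.

\subsection{The exact rate under every decay law}

\begin{theorem}\label{th:tree}
The following hold in the deterministic tree model.
\begin{itemize}
\item[(i)] \underline{Every Resolution.} For all $f$, $n$ and $r$, $\ \E A_f(\cK\wedge r)\le\PE_f(\hat Y_r)\le4\,\E A_f(\cK\wedge r)$.
\item[(ii)] \underline{Every Predictor.} For all profiles $A$, $\ \frac1{12}\E A(\cK)\le\inf_{\hat Y}\sup_{A_f\le A}\PE_f(\hat Y)\le4\,\E A(\cK)$.
\item[(iii)] \underline{Exponential Decay.} If $A_f(r)\asymp e^{-\xi r}$ with any $\xi>0$, then $\inf_r\PE_f(\hat Y_r)\asymp n^{-\xi/\log M}$.
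\end{itemize}
\end{theorem}

Part (iii) disproves the conjecture in both cases. It is the lower bound in LM's Theorem 6 that is sharp. Parts (i) and (ii) show that $r=\infty$ is minimax within a factor of 48, however slowly $A$ decays, so deterministic trees need no tuning.

\section{Earlier Work and Remaining Questions}\label{sec:past}

\subsection{Regression with infinitely many covariates}

The normal model with ordered covariates, and the error formula behind \eqref{eq:ols}, were studied by \citet{BF}. With fixed positive noise, \citet{GT01,GT03} obtained exact minimax constants and sharp adaptation over ellipsoids, extending \citet{Pinsker}. \citet{Ermakov} studied sharp minimax estimation under polynomial tail constraints in the sequence model. The stochastic parts of Theorems~\ref{th:minimax}(ii) and~\ref{th:adapt}(ii) are counterparts of these results for arbitrary profiles. The main advances here are the deterministic world and the bounds that hold uniformly in $n$, $A$ and $\tau$.

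The closest adaptive result is Theorem 3.1 of \citet{Verzelen}, an oracle inequality for selection with unknown covariance and variance. It allows dimensions up to a fraction of $n$, with constants depending on that fraction and a remainder involving $\V(Y)$. Its benchmark is the best single resolution, which by Corollary~\ref{cor:select} need not be minimax.

For unconstrained finite-dimensional regression, exact minimax results are due to \citet{Stein} and \citet{Mourtada}. For an ellipsoid and a specified design distribution, \citet{PWX} characterize the minimax risk within a factor of four by a variational formula. \citet{HKNPU} study noiseless recovery from Gaussian measurements and obtain bounds through tail sums. There the design distribution is known, and the worst case over an ellipsoid is taken after the design is drawn.

\subsection{Averaging and the sources of our methods}

\citet{PY} compare averaging with selection for nested models. For a fixed design with homoscedastic errors, Proposition 2 of \citet{CYa} shows that nested averaging gains at most a factor of two. Corollary~\ref{cor:select} shows that combining resolutions can gain an unbounded factor in the present problem. Isotonic pooling, which is equivalent to taking a convex minorant, describes optimal nested averaging in \citet{CYb}. The out-of-sample risk of high-dimensional averaging is analyzed by \citet{CJZ}.

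Several of our tools are classical. Filling in an outcome by minimizing a residual sum of squares goes back to \citet{Yates}. Theorem~\ref{th:reduce}(ii) is a Hunt--Stein argument \citep{Kiefer} for the triangular group, which \citet{JS} used for covariance estimation, and the rule in Theorem~\ref{th:reduce}(iii) is a Pitman estimator. For priors on spheres, see \citet{Marchand}. The rule \eqref{eq:adapt} combines the estimated inverse-variance weights of \citet{GD} with blocking and thresholding as in \citet{EP} and \citet{CT}. We have not seen the reduction in Theorem~\ref{th:reduce} elsewhere.

\subsection{What remains open}

When $\tau=0$ and $A$ decays exponentially or faster, we determine $L_n^*$ within a factor of $64/3$, but not its leading constant. Theorem~\ref{th:reduce}(iii) is exact there only for the class $\cP^=$. We have not tried to minimize the shift of 19 in Theorem~\ref{th:adapt}. Finally, the linear results use normality, and the lower bounds use that the covariate covariance is unknown. They do not apply to a method that is told this covariance.

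\newpage
\setcounter{section}{0}
\renewcommand{\thesection}{A\arabic{section}}
\renewcommand{\thelemma}{A\arabic{lemma}}
\begin{center}\bf\LARGE Appendices\end{center}

\section{Proof of Theorem~\ref{th:reduce}}

(i) (Independence). The columns $\bm X_k$ and $\bm W_k$ are related by a triangular transformation with positive diagonal, so they give the same $\bm q_k$. The centered columns $\bm W_1,\ldots,\bm W_n$ form a standard Gaussian matrix in $\bm q_0^\perp\cong\mathbb R^n$. By the Bartlett decomposition \citep[Section 3.2]{Muirhead}, this matrix is $QT$, where $Q=(\bm q_1,\ldots,\bm q_n)$ is Haar distributed and independent of the upper triangular matrix $T$. The entries of $T$ are independent, with $T_{kk}\sim\chi_{n+1-k}$ and $T_{kj}\sim\mathcal N(0,1)$ for $j>k$.

The remaining part of $\bm Y$ is independent spherical normal noise of variance $\sigma_n^2$. Hence
\[
z_k=T_{kk}\delta_k+\sum_{k<j\le n}T_{kj}\delta_j+\sigma_ng_k,
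\]
with $g$ standard normal and independent of $(Q,T)$. Different $z_k$ use different rows of $(T,g)$, and $\omega$ is the image under $Q^\top$ of a fixed unit vector. This proves (i).

For later use, the same representation shows that on a block $B=(r,r']$ of size $b$,
\begin{equation}\label{eq:block}
z_B=T_B\delta_B+\sigma_{r'}g_B',
\end{equation}
where $T_B$ is the diagonal block of $T$ and $g_B'$ is an independent standard normal vector. The matrix $T_B$ is distributed as the triangular factor of an $(n-r)\times b$ Gaussian matrix. In particular, $\|T_B\delta_B\|^2\sim\|\delta_B\|^2\chi^2_{n-r}$.

\medskip
(ii) (Lower Bound). Fix $\epsilon>0$. Extend the prior by taking, independently,
\[
\delta_0\sim\mathcal N(0,K_0),\qquad \log a_k\sim\mathcal N(0,K_k),\qquad b_{kj}\sim\mathcal N(0,K_k')\quad(0\le j<k),
\]
and setting $X_k=a_kW_k+\sum_{j<k}b_{kj}X_j$. This does not change $A_P$, $Q$, $z$ or $\vartheta$. Define surrogate columns by the same recursion with $\bm q_k$ in place of $\bm W_k$, where $\bm q_k=0$ for $k>n$.

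Condition on $(\delta_j,\bm W_j)_{j\ge1}$, on the noise, and on common values of the preceding columns. For $k\le n$, the vector $\bm W_k-T_{kk}\bm q_k$ lies in the span of those columns. The two rules for the $k$th column therefore differ by a shift of $(b_{kj})_j$, proportional to $a_k$, and a shift of $\log a_k$ by $\log T_{kk}$. For $k>n$, the preceding columns span $\mathbb R^{n+1}$ and only the first shift is needed.

The total variation distance between a normal law and a fixed shift of it tends to zero as its variance grows. By dominated convergence, the expected distance between the two conditional laws of the $k$th column tends to zero if we let $K_k'\to\infty$ and then $K_k\to\infty$. Choose these variances successively in $k$ to make the expected distance at most $\epsilon2^{-k-1}$. Likewise choose $K_0$ so that replacing $\bar Y$ by an independent $\mathcal N(0,K_0)$ variable costs at most $\epsilon/2$.

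Successive coupling now gives surrogate data that equal the actual data with probability at least $1-\epsilon$. The centered training outcomes are determined by $(Q,\tilde z)$, so the surrogate data can be generated from $(Q,\tilde z)$ and independent randomness. Since $Q$ is independent of $z$, they are conditionally independent of $\vartheta$ given $(\omega,\tilde z)$.

By \eqref{eq:theta}, any predictor defines an estimator $\hat\vartheta$ with $\E(Y_{n+1}-\hat Y)^2=\frac{n+1}{n}\E(\vartheta-\hat\vartheta)^2$. Clip $\hat\vartheta$ to $[-N,N]$ and apply it to the surrogate data. As clipping is a contraction,
\[
\{\E\,\V(\vartheta\mid\omega,\tilde z)\}^{1/2}\le\|\vartheta-\hat\vartheta\|_2+\|(|\vartheta|-N)_+\|_2+2N\sqrt\epsilon ,
\]
where $\|\cdot\|_q$ is the $L^q$ norm. The first term on the right is at most $\{\frac{n}{n+1}\sup_P\PE_P(\hat Y)\}^{1/2}$. Let $\epsilon\to0$ and then $N\to\infty$.

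\medskip
(iii) (Exact Minimax Error). The extended prior is now supported on $\cP^=(A,\tau)$, which gives the lower bound. The rule $\hat\vartheta=\E(\vartheta\mid\omega,\tilde z)$ can be chosen invariant under a simultaneous sign change of $\omega_k$ and $\tilde z_k$, for each $k$. By (i), its risk is then the same for every sign pattern of $\delta$. The risk is thus constant on $\cP^=(A,\tau)$, and equals its prior average. \qed

\section{Technical Lemmas for the Linear Model}

\subsection{The convex minorant and weighted predictors}

\begin{lemma}\label{lem:gcm}
\begin{itemize}
\item[(a)] $\gamma_1\ge\cdots\ge\gamma_n=v_{n-1}$, and $\gamma_k\ge v_{k-1}$ for all $k$.
\item[(b)] If $v_{n-1}>0$, $P\in\cP(A,\tau)$, and $\phi\ge0$ is nondecreasing, then $\sum_k\phi(w_k^*)s_k\le\sum_k\phi(w_k^*)\gamma_k$.
\item[(c)] Let $v$ be any nonincreasing sequence, and let $t_1,\ldots,t_n\ge0$ satisfy $\sum_{k>r}t_k\le(n-r)v_r$ for $0\le r<n$. Partition $\{1,\ldots,n\}$ into intervals $B=(r_B,r_B']$ on which the means $t_B$ are positive. Then $\sum_B|B|/t_B\ge\frac12\sum_B|B|/v_{r_B}$.
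\end{itemize}
\end{lemma}

\begin{proof}
(a) If $r<k\le r'$, where $r,r'$ are consecutive vertices of $\Gamma$, then $\gamma_k=\{F(r)-F(r')\}/(r'-r)\ge v_r\ge v_{k-1}$. Also $\gamma_n=\Gamma(n-1)\le v_{n-1}$. Monotonicity is the convexity of $\Gamma$.

(b) Put $\phi_k=\phi(w_k^*)$ and $\phi_0=0$. Summation by parts and \eqref{eq:tail} give $\sum_k\phi_ks_k\le\sum_{r<n}(\phi_{r+1}-\phi_r)F(r)$. A nonzero increment occurs only at a vertex, where $F(r)=\Gamma(r)$.

(c) This is a form of Hardy's inequality with exponent $-1$. Let $u_k=1/v_{r_B}$ on $B$, and $u_0=0$. Since $u_{r+1}v_r=1$ whenever $u_{r+1}\ne u_r$,
\[
\sum_ku_k^2t_k\le\sum_{r<n}(u_{r+1}^2-u_r^2)(n-r)v_r\le2\sum_{r<n}(u_{r+1}-u_r)(n-r)=2\sum_ku_k .
\]
By Cauchy--Schwarz, $\sum_B|B|/t_B\ge(\sum_ku_k)^2/\sum_ku_k^2t_k\ge\frac12\sum_ku_k$.
\end{proof}

For positive weights $w$, put $\nu_n=(n+1)(n-2)/n\le n-1$ and $\Phi_w(t)=\prod_k(1+2tw_k)^{-1/2}$. Then
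\begin{align}
H(w)&:=\frac{n+1}{n}\,\E\frac1{\sum_kw_k\omega_k^2}=\nu_n\int_0^\infty\Phi_w(t)\,dt,\label{eq:H}\\
V(w,s)&:=\frac{n+1}{n}\,\E\frac{\sum_kw_k^2\omega_k^2s_k}{(\sum_kw_k\omega_k^2)^2}=\nu_n\int_0^\infty\sum_k\frac{tw_k^2s_k}{1+2tw_k}\,\Phi_w(t)\,dt.\label{eq:V}
\end{align}
To see this, write $\omega=g/\|g\|$ with $g$ standard normal. Replacing $\omega$ by $g$ multiplies each expectation by $\E\|g\|^{-2}=1/(n-2)$. Now use $x^{-1}=\int_0^\infty e^{-tx}dt$ and $x^{-2}=\int_0^\infty te^{-tx}dt$. The signs of the $\omega_k$ are independent and fair, so \eqref{eq:weighted} gives $\PE_P(\hat Y_w)=V(w,s)$. Note also that $V(w^*,\gamma)=H(w^*)=\Lambda_n+\tau^2$.

\begin{lemma}\label{lem:H}
\begin{itemize}
\item[(a)] $H(w)\ge(n+1)/\sum_kw_k$.
\item[(b)] Suppose $w_k\le\bar w$ for all $k$, and let $\ell=\lfloor\sum_kw_k/\bar w\rfloor$. For positive integers $j<\ell/2$,
\[
\E\Big(\sum_kw_k\omega_k^2\Big)^{-j}\le\bar w^{-j}\prod_{i=1}^j\frac{n-2i}{\ell-2i}.
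\]
In particular, $H(w)\le(n-1)/(\sum_kw_k-3\bar w)$ when the denominator is positive.
\item[(c)] If $v_{n-1}>0$ and $u_k=1/v_{k-1}$, then $H(w^*)\le4H(u)$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is Jensen's inequality. For (b), the vector $w/\bar w$ dominates a convex combination of zero-one vectors with $\ell$ ones. For such a vector, the weighted sum of the $\omega_k^2$ is $\mathrm{Beta}(\ell/2,(n-\ell)/2)$, whose negative moments are the displayed products. Convexity of $x^{-j}$ gives (b).

For (c), Cauchy--Schwarz gives $H(w^*)\le V(u,\gamma)$. Let $x_k=2tu_k/(1+2tu_k)$, $K(t)=\sum_kx_k$ and $x_0=u_0=0$. Since $\Gamma(k-1)\le(n+1-k)/u_k$, summation by parts gives
\[
\sum_ku_kx_k\gamma_k\le\sum_k(n+1-k)\Big\{x_k-x_{k-1}+x_{k-1}\Big(1-\frac{u_{k-1}}{u_k}\Big)\Big\}.
\]
Direct calculation shows
\[
x_{k-1}\Big(1-\frac{u_{k-1}}{u_k}\Big)=(x_k-x_{k-1})\Big(\frac{u_{k-1}}{u_k}+2tu_{k-1}\Big)\le x_k-x_{k-1}+x_{k-1}x_k .
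\]
Now $\sum_k(n+1-k)(x_k-x_{k-1})=K$, and $\sum_k(n+1-k)x_{k-1}x_k\le\sum_{i<j}x_ix_j\le K^2/2$. Thus \eqref{eq:V} yields $V(u,\gamma)\le\nu_n\int(K+K^2/4)\Phi_u$. We have $t\Phi_u'=-K\Phi_u/2$ and $tK'\le K$, and $t\Phi_u\to0$ at infinity because $n\ge3$. Integration by parts therefore gives
\[
\int K\Phi_u=2\int\Phi_u,\qquad \int K^2\Phi_u=2\int(K+tK')\Phi_u\le8\int\Phi_u .
\]
Hence $V(u,\gamma)\le4H(u)$.
\end{proof}

\subsection{Lower bounds through Fisher information}

Write $\cJ$ for Fisher information about a location shift. We use two standard facts. For independent real variables, $1/\cJ(U+U')\ge1/\cJ(U)+1/\cJ(U')$ \citep{Stam}. If $x=\mu+\sqrt v\,g$ in $\mathbb R^b$, with $g$ standard normal and independent of $\mu$, then \citep{Brown}
\begin{equation}\label{eq:brown}
\tr\cJ(x)=b/v-v^{-2}\,\E\|\mu-\E(\mu\mid x)\|^2 .
\end{equation}

Suppose that side information $\mathcal G$ is revealed, with $(\mathcal G,z)$ independent of $\omega$. Suppose also that, given $\mathcal G$, the vector $z$ has a smooth density with information matrix $\cJ$. On each line parallel to $\omega$, conditional variance times conditional information is at least one. These informations average to $\omega^\top\cJ\omega$, so Jensen's inequality gives
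\begin{equation}\label{eq:CR}
\E\{\V(\vartheta\mid\omega,\tilde z,\mathcal G)\mid\omega,\mathcal G\}\ge1/(\omega^\top\cJ\omega).
\end{equation}
Revealing $\mathcal G$ can only decrease the right side of \eqref{eq:bayes}.

\begin{lemma}\label{lem:crude}
Suppose $v_{n-1}>0$ and let $u_k=1/v_{k-1}$. Then $L_n^*+\tau^2\ge\frac3{16}H(u)$. The same bound holds for the minimax prediction error over $\cP^=(A,\tau)$.
\end{lemma}

\begin{proof}
Use the prior in Theorem~\ref{th:reduce}(iii), and reveal the signs of $\delta_1,\ldots,\delta_{n-1}$. The last coordinate is $z_n\sim\mathcal N(0,v_{n-1})$. For $d\ge3$,
\[
\cJ(\chi_d)=\E\{(d-1)/\chi_d-\chi_d\}^2=(2d-3)/(d-2)\le3 .
\]
Stam's inequality thus gives $1/\cJ(z_k)\ge\delta_k^2/3+v_k\ge v_{k-1}/3$ for $k\le n-2$.

The coordinate $z_{n-1}$ involves $\chi_2$, whose information is infinite. However, the ratio of the density of $\chi_2$ to that of $\frac{\sqrt3}{2}\chi_3$ is $(3/4)^{3/2}\sqrt{\pi/2}\,e^{x^2/6}/x$. Its minimum, at $x=\sqrt3$, exceeds $3/4$. So $\chi_2$ is a mixture that gives weight $3/4$ to $\frac{\sqrt3}{2}\chi_3$, whose information is $4$. Reveal the mixture component as well. With probability $3/4$, the matrix $\cJ$ is then diagonal with entries at most $4u_k$. Apply \eqref{eq:CR} on this event.
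\end{proof}

\begin{lemma}\label{lem:sphere}
Let $\Theta$ be uniform on the unit sphere of $\mathbb R^b$, $b\ge3$, and let $x=a\Theta+g$, with $a\ge0$ and $g$ independent standard normal. Then $\E\|\Theta-\E(\Theta\mid x)\|^2\ge(b-1)/(a^2+b)$.
\end{lemma}

\begin{proof}
Given $x$, the variable $t=\Theta^\top x/\|x\|$ has density proportional to $e^{\kappa t}(1-t^2)^{(b-3)/2}$, where $\kappa=a\|x\|$. Its mean is $\mu=\|\E(\Theta\mid x)\|$. Integration by parts gives $(b-1)\mu=\kappa\,\E(1-t^2\mid x)\le\kappa(1-\mu^2)$. Put $\alpha=\E\mu^2$. Since $y/(1-y)^2$ is convex on $[0,1)$,
\[
(b-1)^2\frac{\alpha}{(1-\alpha)^2}\le\E\kappa^2=a^2(a^2+b).
\]
The quantity to be bounded is $1-\alpha$. If it were below $(b-1)/(a^2+b)$, then $\alpha>a^2/(a^2+b)$, and these two inequalities would contradict the display.
\end{proof}

\begin{lemma}\label{lem:sharp}
For each integer $b\ge3$ there is $C_b<\infty$ such that, whenever $v_{n+2b}>0$,
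\[
\frac{n+1}{L_n^*+\tau^2}\le\Big(1-\frac2b\Big)S_n+\frac2b\min\Big(2S_n,\frac n{\tau^2}\Big)+\frac{C_b}{v_{n+2b}} .
\]
\end{lemma}

\begin{proof}
First, we construct the prior. Let $\tilde v_r=\Gamma(r)/(n-r)$ for $r<n$, and $\tilde v_r=v_r$ for $r\ge n$. By Lemma~\ref{lem:gcm}(a), $\tilde v$ is nonincreasing, and $\tau^2\le\tilde v_r\le v_r$. Lemma~\ref{lem:gcm}(c), applied to $\tilde v$ and $t=\gamma$ with singleton blocks, then gives
\begin{equation}\label{eq:vtilde}
\sum_{r<n}1/\tilde v_r\le\min(2S_n,n/\tau^2).
\end{equation}
For $r=0,b,2b,\ldots$ and $B=(r,r+b]$, take the $\delta_B$ independent and uniform on spheres of squared radii $\Delta=\tilde v_{r+b}-\tilde v_{r+2b}$. Then $\sigma_r^2=\tilde v_{r+b}$ at these $r$, and $\sigma_k^2\le\tilde v_{r+b}\le v_k$ for $r\le k\le r+b$. Hence $A_P\le A$ surely.

Second, we bound the information in one block. Write $d=n-r$ and $v'=\tilde v_{r+2b}$. Let $\lambda_-\le\lambda_+$ be the extreme eigenvalues of $T_B^\top T_B$. For fixed $b$, $T_B/\sqrt d$ tends to the identity in probability as $d\to\infty$. So there is $C_b\ge3b$ such that
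\[
(b-1)\,\E\{\lambda_-/\max(d,\lambda_+)\}\ge b-2\qquad\text{for }d\ge C_b.
\]
Call $B$ good if $d\ge C_b$. Reveal $T_B$ for the good blocks, and reveal $\delta_k$ and $T_{kk}$ for all later indices. The values of $\sigma^2$ at block boundaries are not random. By \eqref{eq:block}, the good blocks and the later coordinates of $z$ are therefore conditionally independent.

The observation $T_B\delta_B+\sqrt{v'}g$ can be simulated from $\sqrt{\lambda_+}\,\delta_B+\sqrt{v'}g$, by multiplying by $T_B/\sqrt{\lambda_+}$ and adding independent normal noise. By Lemma~\ref{lem:sphere}, the Bayes risk for estimating $T_B\delta_B$, given $T_B$, is thus at least
\[
\lambda_-\frac{(b-1)\Delta v'}{\lambda_+\Delta+bv'}\ge(b-1)\frac{\lambda_-}{\max(d,\lambda_+)}\cdot\frac{d\Delta v'}{d\Delta+bv'} .
\]
For a good block, $d\Delta+bv'\ge\Gamma(r+b)-\Gamma(r+2b)\ge b\gamma_{r+2b}$. Hence \eqref{eq:brown} and monotonicity give
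\[
\E\tr\cJ(z_B)\le\frac2{v'}+\frac{b(b-2)}{d\Delta+bv'}\le\sum_{k=r+2b+1}^{r+3b}\Big\{\frac{2}{b\,\tilde v_{k-1}}+\Big(1-\frac2b\Big)\frac1{\gamma_k}\Big\}.
\]

Third, we add these bounds. Their index ranges are disjoint subsets of $\{1,\ldots,n\}$. There are fewer than $C_b$ later coordinates, each conditionally normal with variance at least $\sigma_n^2\ge v_{n+2b}$. By \eqref{eq:vtilde}, $\E\tr\cJ$ is at most the right side of the lemma. Finally, \eqref{eq:bayes}, \eqref{eq:CR} and Jensen's inequality give $L_n^*+\tau^2\ge(n+1)/\E\tr\cJ$.
\end{proof}

\section{Proofs of Theorem~\ref{th:minimax} and Its Consequences}

\subsection{Proof of Theorem~\ref{th:minimax}}

If $v_{n-1}=0$, then $z_n=0$, and weighting only the last coordinate predicts without error. So assume $v_{n-1}>0$. The function $w\mapsto tw^2/(1+2tw)$ is increasing. By \eqref{eq:V} and Lemma~\ref{lem:gcm}(b),
\[
\PE_P(\hat Y_{w^*})=V(w^*,s)\le V(w^*,\gamma)=\Lambda_n+\tau^2,
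\]
which is the upper bound in (i). Lemmas~\ref{lem:H} and~\ref{lem:crude} give, for every $\tau$,
\begin{equation}\label{eq:total}
L_n^*+\tau^2\ge\frac3{64}(\Lambda_n+\tau^2),\qquad L_n^*+\tau^2\ge\frac3{16}\cdot\frac{n+1}{\sum_{r<n}1/v_r},
\end{equation}
and these bounds also hold over $\cP^=(A,\tau)$.

\medskip
(Deterministic World). The lower bounds in (i) and (iii) are \eqref{eq:total}. For the upper bound in \eqref{eq:harm}, put $U=\sum_{r\le n-3}1/v_r$ and truncate the weights $u_k=1/v_{k-1}$ at $\bar w=1/v_{n-3}$. This can only increase $H$. In Lemma~\ref{lem:H}(b) we then have $\ell-2=\lfloor U/\bar w\rfloor\ge U/(2\bar w)$. Thus $L_n^*\le4H(u)\le8(n-1)/U$.

For (ii), Lemma~\ref{lem:gcm}(c) gives $S_n\ge\frac12\sum_{r<n}1/v_r$. Regularity then implies $v_{n+2b}S_n\to\infty$ for every fixed $b$. Lemma~\ref{lem:H}(a,b), with $\bar w=1/v_{n-1}$, gives $\Lambda_n\sim n/S_n$. Lemma~\ref{lem:sharp} gives $\liminf L_n^*S_n/n\ge(1+2/b)^{-1}$. Let $b\to\infty$.

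\medskip
(Stochastic World). Put
\[
m=n-\tau^2S_n=\sum_k(1-\tau^2/\gamma_k)\in[0,n).
\]
Lemma~\ref{lem:H}(a,b), with $\bar w=1/\tau^2$, and Lemma~\ref{lem:sharp} give
\begin{equation}\label{eq:m}
\tau^2\frac{m+1}{n-m}\le\Lambda_n\le\tau^2\frac{m+2}{(n-m-3)_+},\qquad L_n^*\ge\tau^2\,\frac{(1-2/b)m-C_b}{n}.
\end{equation}
Taking $\delta=0$ in \eqref{eq:bayes} also gives $L_n^*\ge\tau^2/n$. Together with the case $b=4$, this yields
\begin{equation}\label{eq:mlower}
L_n^*\ge c\tau^2(m+1)/n .
\end{equation}
If $m+3\le n/2$, then $\Lambda_n\le4\tau^2(m+1)/n\le CL_n^*$. Otherwise $m+1\ge n/6$, so $\tau^2\le CL_n^*$, and \eqref{eq:total} again gives $\Lambda_n\le CL_n^*$. This proves (i).

Since $n/S_n-\tau^2=\tau^2m/(n-m)$, part (ii) follows from \eqref{eq:m} once we show $m=o(n)$ and $m\to\infty$. The first holds because $\tau^2m/n\le CL_n^*\le CL_n\to0$. For the second, fix $k$ and choose $r'>k$ with $A(r')<A(k-1)$. Let $r<k$ be the left end of the linear piece of $\Gamma$ containing $[k-1,k]$. By convexity, for $n>r'$,
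\[
\gamma_k\ge\frac{F(r)-F(r')}{r'-r}\ge\frac{(n-r')\{A(k-1)-A(r')\}}{r'}\to\infty .
\]
So each fixed term of the nonnegative sum defining $m$ tends to one. \qed

\subsection{Proof of Corollary~\ref{cor:select}}

We may assume $L_n>0$. By \eqref{eq:ols}, $1/A(r)\le n/\{(n-r-2)L_n\}$ for $r\le n-3$. Hence $\sum_{r\le n-3}1/A(r)\le n(1+\log n)/L_n$. The lower bound in \eqref{eq:harm}, at sample size $n-2$, gives the first claim.

For the second, let $n_0=0$ and $a_0=1$. For $j\ge1$, let $n_j=2^j$ and $a_j=a_{j-1}/n_j$, and set $A(r)=a_j(n_j-r)$ for $n_{j-1}\le r<n_j$. This is a positive profile, and $A(r)\ge a_j(n_j-r)$ for all $r<n_j$. At $n=n_j$ we therefore have $L_n\ge a_j(n-2)$, while \eqref{eq:harm} gives $L_n^*\le8na_j/\sum_{i=3}^{n/2}i^{-1}$. \qed

\subsection{The entries of Table~\ref{tab:rates}}

If $A$ is convex, so is $F$, and then $\gamma_k-\tau^2=A(k)+(n+1-k)\{A(k-1)-A(k)\}$. For $\tau>0$ we showed $L_n^*\sim\tau^2m/n$.

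(Exponential Decay). Here $\gamma_k-\tau^2\asymp(n+1-k)e^{-\xi k}$, so $m=\xi^{-1}\log n+O(1)$ when $\tau>0$. For $\tau=0$, use \eqref{eq:harm}.

(Polynomial Decay). Here $\gamma_k-\tau^2\le C_\xi nk^{-1-\xi}$, and $\gamma_k-\tau^2\sim\xi nk^{-1-\xi}$ when $k\to\infty$ with $k=o(n)$. For $\tau>0$, dominated convergence gives $m\sim(\xi n/\tau^2)^{1/(1+\xi)}\int_0^\infty(1+x^{1+\xi})^{-1}dx$. For $\tau=0$, $n^{-\xi}/\gamma_k$ is at most one and tends to $t^{1+\xi}/\{t+\xi(1-t)\}$ as $k/n\to t\in(0,1)$. Thus $S_n\sim n^{1+\xi}/d_\xi$.

(Logarithmic Decay). We have $n/S_n-\tau^2\ge A(n-1)$. For the matching upper bound, take $r=\lfloor n/\log^{1+\xi}n\rfloor$ in \eqref{eq:ols}.

\section{Proof of Theorem~\ref{th:adapt}}

Write $b=|B|$. The following properties are immediate from the block sizes. Adjacent sizes differ by a factor of at most nine, and $\sum_B1/b\le C$. For $k\in B$ we have $b\le C\min(k,n+1-k)^{2/3}$. For each $K$, the blocks with $b<K$ have total size at most $C_K$.

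Fix $P\in\cP(A,\tau)$, and let $s_B$ be the mean of $s_k$ on $B$. Almost surely $\hat s_B=0$ exactly when $s_B=0$, and then $z_B=0$ and the prediction has no error. So assume that all $s_B>0$. Put
\[
D_B=\|\omega_B\|^2,\qquad Z_B=\|z_B\|^2,\qquad y_B=\omega_B^\top z_B/\sqrt{D_B},\qquad U_B=y_B^2/Z_B .
\]
The directions of the $\omega_B$ are independent and uniform, and independent of their lengths and of $z$. Hence the vector $(D_B)$, the $Z_B$, the $U_B$ and the signs of the $y_B$ are mutually independent. The signs are fair, and $U_B\sim\mathrm{Beta}(1/2,(b-1)/2)$. Also $\hat s_B=Z_B(1-U_B)/(b-1)$, so $\E\hat s_B=\E y_B^2=s_B$. The weights do not depend on the signs, and therefore
\begin{equation}\label{eq:adrisk}
\PE_P(\ad)=\frac{n+1}{n}\,\E\frac{\sum_B\hat w_B^2D_By_B^2}{(\sum_B\hat w_BD_B)^2}.
\end{equation}

\subsection{A bound on the total error}

Let $\psi_B=2e^{-\rho_B}-e^{2\rho_B}(b-1)/(b-5)$ and $\kappa_B=(1-2/b)\psi_B$. Both increase to one as $b\to\infty$, and $\psi_B>1/2$ at $b=20$. We claim that
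\begin{equation}\label{eq:oracle}
\PE_P(\ad)\le\frac{n-1}{\sum_B\kappa_B\,b/s_B}.
\end{equation}

By construction, $e^{-\rho_B}\le\hat w_B\hat s_B\le e^{\rho_B}$. With $G=\sum_Be^{-\rho_B}D_B/\hat s_B$, the ratio in \eqref{eq:adrisk} is thus at most
\[
\frac1{G^2}\sum_Be^{2\rho_B}\frac{D_B}{\hat s_B}\,(b-1)\frac{U_B}{1-U_B}.
\]
In the term for $B$, fix all variables except $U_B$ and absorb the factor $1/\hat s_B$ into its density. The resulting law is $\mathrm{Beta}(1/2,(b-3)/2)$, under which $U_B/(1-U_B)$ has mean $1/(b-5)$. This ratio increases in $U_B$, whereas $G^{-2}$ decreases. By Chebyshev's association inequality, the expectation of the display is at most $\E(G'/G^2)$, where
\[
G'=\sum_Be^{2\rho_B}\frac{b-1}{b-5}\,\frac{D_B}{\hat s_B},\qquad\text{and}\qquad \frac{G^2}{G'}\ge2G-G'=\sum_B\frac{\psi_BD_B}{\hat s_B}.
\]
As in \eqref{eq:H}, we may replace the $D_B$ by independent $\chi_b^2$ variables at the cost of a factor $n-2$. This gives $\PE_P(\ad)\le\nu_n\E(\sum_B\psi_B\chi_b^2/\hat s_B)^{-1}$. The function $(x_B)\mapsto(\sum_B1/x_B)^{-1}$ is concave, and $\E(\hat s_B/\chi_b^2)=s_B/(b-2)$. Jensen's inequality proves \eqref{eq:oracle}.

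Now apply Lemma~\ref{lem:gcm}(c). Adjacent blocks have comparable sizes and the last block is $(n-20,n]$, so $\sum_{r\le n-20}1/v_r\le C\sum_Bb/v_{r_B}$. With \eqref{eq:total} at sample size $n-19$, we obtain
\begin{equation}\label{eq:crudead}
\PE_P(\ad)\le\frac{Cn}{\sum_{r\le n-20}1/v_r}\le C(L_{n-19}^*+\tau^2).
\end{equation}
This proves (i) when $\tau=0$.

\subsection{The cost of blocking}

Assume $v_{n-1}>0$. Let $w_B^-=\min_{k\in B}w_k^*$ and $\mathcal E=S_n-\sum_Bbw_B^-$. Fix $0<\epsilon\le1$. The block containing $r$ has size at most $\epsilon\min(r,n-r)+C_\epsilon$, so
\begin{equation}\label{eq:E}
\mathcal E\le\sum_{r=1}^{n-1}(w_{r+1}^*-w_r^*)\{\epsilon\min(r,n-r)+C_\epsilon\}\le\epsilon\min(S_n,\,nw_n^*-S_n)+C_\epsilon w_n^* .
\end{equation}
By Lemma~\ref{lem:gcm}(b), $\sum_Bb(w_B^-)^2s_B\le\sum_k(w_k^*)^2s_k\le S_n$. For $t\in[0,1]$ and $s>0$ we have $t/s\ge2tw-w^2s$. Hence, for any $t_B\in[0,1]$,
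\begin{equation}\label{eq:blocked}
\sum_B\frac{t_Bb}{s_B}\ge S_n-2\mathcal E-2\sum_B(1-t_B)bw_B^- .
\end{equation}

Suppose that $\tau=0$ and the pair is regular, so that $w_n^*=o(S_n)$. With $t_B=\kappa_B$, the last sum is at most $\epsilon S_n+C_\epsilon w_n^*$. Then \eqref{eq:oracle}, \eqref{eq:E} and \eqref{eq:blocked} give $\PE_P(\ad)\le\{1+o(1)\}n/S_n$, uniformly in $P$. By Theorem~\ref{th:minimax}, this proves (ii) when $\tau=0$.

\subsection{The excess error when $\tau>0$}

Put $x_B=1-\tau^2/s_B\in[0,1)$ and $m_P=\sum_Bbx_B$. Since $w_n^*\le1/\tau^2$, taking $t_B=1$ in \eqref{eq:blocked} gives
\begin{equation}\label{eq:mP}
m_P\le(1+2\epsilon)m+C_\epsilon .
\end{equation}
Choose an absolute $c_0>0$ so that $m+1\le c_0n$ implies $m_P\le n/4$. If $m+1>c_0n$, then $\tau^2\le CL_n^*$ by \eqref{eq:mlower}, and (i) follows from \eqref{eq:crudead}. So assume $m+1\le c_0n$. This holds for all large $n$ in (ii), because $m=o(n)$.

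Let $\hat Y^\circ$ use the weights $1/s_B$, and put $I=\sum_BD_B/s_B$. Then $\PE_P(\hat Y^\circ)=\frac{n+1}{n}\E I^{-1}$, and Lemma~\ref{lem:H}(b) gives
\begin{equation}\label{eq:ideal}
\PE_P(\hat Y^\circ)-\tau^2\le\tau^2\frac{m_P+2}{n-m_P-3},\qquad \E I^{-4}\le C\tau^8 .
\end{equation}
We show in three steps that $\ad$ is close to $\hat Y^\circ$.

\medskip
First, we control the variance estimates. Let $B=(r,r']$, $d=n-r\ge b$, $\Delta=\|\delta_B\|^2$ and $v'=\sigma_{r'}^2$, so that $bs_B=d\Delta+bv'$. By \eqref{eq:block}, $Z_B$ has the law of
\[
\Delta\chi_d^2+2\sqrt{\Delta v'}\,\chi_dg_1+v'\|g\|^2,
\]
with $g$ standard normal in $\mathbb R^b$. Hence $\|Z_B/(bs_B)-1\|_q\le C_q/\sqrt b$ for every $q$. Moreover, Bernoulli's inequality gives, for $t\ge0$,
\[
\E e^{-tZ_B}=(1+2tv')^{-b/2}\Big(1+\frac{2t\Delta}{1+2tv'}\Big)^{-d/2}\le(1+2ts_B)^{-b/2}.
\]
The negative moments of $Z_B$ are therefore at most those of $s_B\chi_b^2$. Since $b\ge20$, the ratio $R_B=\hat s_B/s_B$ satisfies
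\begin{equation}\label{eq:R}
\|R_B-1\|_q\le C_q/\sqrt b,\qquad \E R_B^{-9}\le C .
\end{equation}

Put $s_*=\E\hat s_*=\sigma_{n-h}^2$. Then $R_*=\hat s_*/s_*$ is a convex combination of the right blocks' $R_B$, with coefficients $\pi_B=bs_B/(hs_*)$. By \eqref{eq:tail}, the tail sums of $\pi_B$ are at most those of $b/h$. As $b^{-1/2}$ increases along the right blocks, $\sum\pi_Bb^{-1/2}\le\sum\sqrt b/h\le C/J$. Every block has $b\le CJ^2$. By Minkowski's and Jensen's inequalities, $R_*$ therefore satisfies \eqref{eq:R} for every block size $b$.

Let $\zeta_B=\log(R_B/R_*)$. The bound $|\log x|\le C|x-1|(1+x^{-1/6})$ and H\"older's inequality now give
\begin{equation}\label{eq:zeta}
\|\zeta_B\|_{24}\le C/\sqrt b,\qquad \|e^{|\zeta_B|}\|_8\le C .
\end{equation}

\medskip
Second, we control the weights. Let $\theta_B=\hat w_Bs_BR_*$ and $\alpha_B=\log(s_B/s_*)$. By \eqref{eq:adapt}, $\log\theta_B$ equals $\alpha_B$ if $|\alpha_B+\zeta_B|\le\rho_B$, and $-\zeta_B$ otherwise. Thus $|\log\theta_B|\le|\zeta_B|+\rho_B$, and $\|e^{|\log\theta_B|}\|_8\le C$. Distinguishing whether $|\zeta_B|$ exceeds $\rho_B/2$, we also get
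\[
|\log\theta_B|\le2\min(|\alpha_B|,\rho_B)+3|\zeta_B|1\{|\zeta_B|>\rho_B/2\}\le2\min(|\alpha_B|,\rho_B)+12|\zeta_B|^3/\rho_B^2 .
\]
By \eqref{eq:zeta}, the last term has $L^8$ norm at most $C/b$. Put $\beta_B=\|\theta_B-1\|_4^2$. Since $|\theta-1|\le|\log\theta|e^{|\log\theta|}$, it follows that
\[
b\beta_B\le C\{b^{3/4}\min(|\alpha_B|,1)+1/b\}.
\]
Now $\min(\log x,1)\le2(1-1/x)$ for $x\ge1$, so $\min(|\alpha_B|,1)\le2x_B+2(1-\tau^2/s_*)$. Lemma~\ref{lem:gcm}(a) gives $\gamma_k\ge s_*$ for $k\le n-h$, and hence $1-\tau^2/s_*\le2m/n$. Finally, $b^{3/4}\le\epsilon b$ outside blocks of total size $C_\epsilon$. With \eqref{eq:mP}, we conclude that
\begin{equation}\label{eq:beta}
\sum_Bb\beta_B\le C\epsilon m+C_\epsilon .
\end{equation}

\medskip
Third, we compare the predictors. Let $p_B=D_B/(s_BI)$, so that $\sum_Bp_B=1$, and let $\bar\theta=\sum_Bp_B\theta_B$. Averaging over the signs of the $y_B$ gives
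\[
\E(\ad-\hat Y^\circ)^2=\frac{n+1}{n}\,\E\Big\{\frac1I\sum_Bp_B\frac{y_B^2}{s_B}\,\frac{(\theta_B-\bar\theta)^2}{\bar\theta^2}\Big\}.
\]
By convexity,
\[
\bar\theta^{-2}\le\sum_{B''}p_{B''}\theta_{B''}^{-2},\qquad (\theta_B-\bar\theta)^2\le2(\theta_B-1)^2+2\sum_{B'}p_{B'}(\theta_{B'}-1)^2 .
\]
Since $y_B^2=Z_BU_B$, we have $\|y_B^2/s_B\|_4\le C$. H\"older's inequality with exponents $4,4,2$ gives
\[
\E\{(y_B^2/s_B)\,\theta_{B''}^{-2}(\theta_{B'}-1)^2\}\le C\beta_{B'}
\]
for any three blocks. The variables in this expectation are independent of $(D_B)$. Using also $s_B\ge\tau^2$, $\|D_B\|_2\le Cb/n$, \eqref{eq:ideal} and \eqref{eq:beta}, we obtain
\[
\E(\ad-\hat Y^\circ)^2\le C\sum_B\frac{\beta_B}{s_B}\,\E\frac{D_B}{I^2}\le\frac{\tau^2}{n}(C\epsilon m+C_\epsilon).
\]

The excess error of a predictor is its squared $L^2$ distance from the target's conditional mean. The triangle inequality therefore gives
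\[
\{\PE_P(\ad)-\tau^2\}^{1/2}\le\tau\Big(\frac{m_P+2}{n-m_P-3}\Big)^{1/2}+\tau\Big(\frac{C\epsilon m+C_\epsilon}{n}\Big)^{1/2}.
\]
With $\epsilon=1$ and \eqref{eq:mP}, the excess error is at most $C\tau^2(m+1)/n\le CL_n^*$, which completes (i). For a regular pair, $m\to\infty$, $m=o(n)$ and $L_n^*\sim\tau^2m/n$. Letting $n\to\infty$ and then $\epsilon\to0$ completes (ii).

\subsection{Necessity of a shift}

A predictor with the property in (iii) has zero error whenever $\tau=0$ and $A_P(n-1)=0$. Take $X_k=W_k$, give $\delta_0,\ldots,\delta_{n-1}$ a standard normal prior, and set the other coefficients to zero. Given the covariates, the training outcomes then have a positive density on $\mathbb R^n$. So the predictor agrees almost everywhere with least squares interpolation at resolution $n-1$. It therefore also does so when $Y$ is pure noise. There its error is $\sqrt{(n+1)/n}\,z_n/\omega_n$, which has infinite second moment. \qed

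\section{Proof of Theorem~\ref{th:tree}}

(i) (Every Resolution). Let $X$ be the target's covariates, and put $\mu_k=\E\{f(X)\mid X_1,\ldots,X_k\}$. Condition on the lengths, truncated at $r$, of the prefixes that the training individuals share with $X$. These lengths are independent of $X$. Given them and $X$, the individuals used by $\hat Y_r$ are identically distributed. Let $X'$ be one of them and $\bar\mu$ the conditional mean of its outcome. By Jensen's inequality, the conditional prediction error lies between $\E\{f(X)-\bar\mu\}^2$ and $\E\{f(X)-f(X')\}^2$.

If $\cK\ge r$, these two quantities are $A_f(r)$ and $2A_f(r)$. If $\cK=k<r$, then $X'$ is uniform on the $M-1$ cells of depth $k+1$ that are siblings of the target's cell. (Equation (4.3) of LM uses the whole parent cell at this step, so we compute directly.) Thus $\bar\mu=\mu_k-(\mu_{k+1}-\mu_k)/(M-1)$. With $\Delta=A_f(k)-A_f(k+1)$,
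\begin{align*}
\E\{f(X)-\bar\mu\}^2&=A_f(k+1)+\frac{M^2}{(M-1)^2}\Delta\ge A_f(k),\\
\E\{f(X)-f(X')\}^2&=2A_f(k)+\frac{2\Delta}{M-1}\le4A_f(k).
\end{align*}

(ii) (Every Predictor). The upper bound is (i) with $r=\infty$. For the lower bound we may assume $A(0)>0$. For $j\ge0$, let $a_j=4^{-j}A(0)$ and $k_j=\min\{k:A(k)<a_j\}$. Draw
\[
f(x)=\frac12\sum_{j\ge0}\sqrt{a_j}\,\varepsilon_j(x_1,\ldots,x_{k_j}),
\]
where the $\varepsilon_j(\cdot)$ are fair signs, independent over $j$ and over cells.

Note that $k_j>r$ exactly when $a_j\le A(r)$. The terms with $k_j>r$ therefore sum to at most $\sqrt{A(r)}$ in absolute value. The other terms depend only on the first $r$ covariates. Hence $A_f\le A$ surely.

When $k_j>\cK$, the target's $j$th sign belongs to a cell with no training individual. These signs are independent of the data and of all other signs. The posterior variance of the target's outcome is thus at least
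\[
\frac14\sum_{j:\,a_j\le A(\cK)}a_j\ge\frac{A(\cK)}{12}.
\]

(iii) (Exponential Decay). By (i), $\inf_r\PE_f(\hat Y_r)\asymp\E e^{-\xi\cK}$. Let $\ell=\lfloor\log_Mn\rfloor$. A union bound gives $\pr(\cK\le\ell+1)\ge1-nM^{-\ell-2}\ge1/2$. For $1\le j\le\ell$, we have $\pr(\cK=\ell-j)\le(1-M^{j-1-\ell})^n\le\exp(-M^{j-1})$. Therefore
\[
\tfrac12e^{-\xi(\ell+1)}\le\E e^{-\xi\cK}\le e^{-\xi\ell}\Big\{1+\sum_{j\ge1}\exp(\xi j-M^{j-1})\Big\}.
\]
The series converges for every $\xi$, and $e^{-\xi\ell}\asymp n^{-\xi/\log M}$. \qed

\end{document}
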